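\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem*{que*}{Question}
\newtheorem*{AI}{AI disclosure}
\newtheorem*{nota}{Notations and conventions}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\w}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
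\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}

\begin{document}
\title[Every finite $p$-group is needed]{Every finite $p$-group is needed to detect the cohomology of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R40, 20J06, 13A50}
\keywords{classifying spaces, detection, projective unitary groups, extraspecial groups}

\begin{abstract}
J. F. Adams conjectured that elementary abelian $p$-subgroups detect the mod $p$ cohomology of the classifying space of a compact connected Lie group when $p$ is odd. Fan disproved this with a class whose integral lift is still detected by an abelian subgroup. We show that the conjecture cannot be repaired by enlarging the class of subgroups. For every odd prime $p$ and every finite $p$-group $P$, we construct a compact connected Lie group $G$ and a nonzero class in $H^*(BG;\Ff_p)$ that vanishes on all closed subgroups in which $P$ is not involved. The same holds in integral cohomology.
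\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $p$ a prime. A family of closed subgroups \emph{detects} $H^*(BG;R)$ if every nonzero class has nonzero restriction to some member of the family. Many computations of $H^*(BG;\Ff_p)$ rest on a small detecting family, since products and Steenrod operations can then be read off in the subgroups.

The finite $p$-subgroups always detect $H^*(BG;\Ff_p)$. At the other extreme, Quillen \cite{Qui71} proved that a class vanishing on all elementary abelian $p$-subgroups is nilpotent. For finite groups such classes are common, and they may even vanish on every proper subgroup \cite{AK97}. Connected groups were expected to behave better. A maximal torus detects when $H^*(G;\Zz)$ has no $p$-torsion \cite{Bor53}. Moreover, Quillen's theorem on wreath products \cite{Qui71b} suggests that the complicated $p$-subgroups coming from Weyl groups are never needed.

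\begin{conj}[Adams, see \cite{VV05}]\label{conj:Adams}
If $G$ is compact and connected and $p$ is odd, then the elementary abelian $p$-subgroups of $G$ detect $H^*(BG;\Ff_p)$.
\end{conj}

This was verified for $PU(p)$ \cite{KY93,VV05} and for several exceptional groups \cite{Bro07,KY08}. The analogous statement at $p=2$ is false (see \cite{Kam19}). Recently Fan \cite{Fan25} disproved Conjecture \ref{conj:Adams} for $PU(p^2)$ and every odd $p$. He also showed that the integral lift of his class is detected by a subgroup $(\Zz/p^2)^2$. This leaves room for a corrected conjecture, with abelian subgroups, or perhaps metabelian ones, in place of the elementary abelian subgroups.

We prove that no correction of this kind exists. Say that a group \emph{involves} a finite $p$-group $P$ if it has a finite $p$-subgroup with a quotient isomorphic to $P$.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and let $P$ be a finite $p$-group. There exist a compact connected Lie group $G$ and a class $\alpha\in H^*(BG;\Zz)$ of order $p$ such that
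\begin{enumerate}[(1)]
\item the mod $p$ reduction of $\alpha$ is nonzero;
\item $\alpha$ restricts to zero on every closed subgroup of $G$ that does not involve $P$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $p$ be odd, and let $\mathcal C$ be a class of finite $p$-groups closed under isomorphisms, subgroups and quotients. The subgroups belonging to $\mathcal C$ detect $H^*(BG;\Ff_p)$ for all compact connected $G$ if and only if $\mathcal C$ consists of all finite $p$-groups.
\end{cor}

In particular, for every $d$ there is a connected group whose mod $p$ and integral cohomology are not detected by the closed solvable subgroups of derived length at most $d$.

The group $G$ maps onto $PU(p^m)$, and $P$ appears inside the Weyl group $S_{p^m}$. The main step is an obstruction theorem for monomial subgroups of $PU(p^m)$, twisted by an extraspecial group. It is proved by localizing at a maximal nontoral elementary abelian subgroup and reducing to the invariant theory of $GL_m(\Ff_p)$. The obstruction lives in group homology. We convert it into a cohomology class by means of certain tori, and we realize the resulting disconnected group as a centralizer in a connected one. The passage from a centralizer to the ambient group by Lannes' $T$-functor is a standard device \cite{Lan92,HLS95}.

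Our groups are far from simple, and we give no bound on the degree of $\alpha$. We do not settle the following.

\begin{que*}
Does Theorem \ref{thm:main} hold with $G=PU(n)$ for some $n$ depending on $P$? Does it hold for $p=2$?
\end{que*}

\subsection*{Organization of the paper}
Section \ref{sec:transfer} contains the invariant theory. Section \ref{sec:K} compares extraspecial twisting with the universal twisting over $K(\Zz,3)$. These results are combined in Section \ref{sec:obstruction} to prove the obstruction theorem. The auxiliary tori are introduced in Section \ref{sec:tori}, and the connected group in Section \ref{sec:group}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\begin{nota}
Throughout, $p$ is odd, and cohomology has coefficients in $\Ff_p$ unless stated otherwise. For a finite group $\Pi$, let $D(\Pi)$ be the derived category of $\Ff_p\Pi$-modules, graded cohomologically. We write $C^{h\Pi}$ and $C_{h\Pi}$ for derived invariants and coinvariants, and $H^*(\Pi;C)=H^*(C^{h\Pi})$. For a $\Pi$-space $Y$, we write $C^*(Y)\in D(\Pi)$ for its singular cochains and $Y_{h\Pi}$ for its Borel construction.

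For $Q\subset S_n$, let $H_Q=T^n\rtimes Q\subset U(n)$ be the corresponding monomial group. A bar denotes the image in $PU(n)$. The group of upper unitriangular $h\times h$ matrices over $\Ff_p$ is denoted by $UT_h$.
\end{nota}

\begin{AI}
This paper was written by an AI system and has not been refereed.
\end{AI}

\section{On the transfer for $GL_m(\Ff_p)$}\label{sec:transfer}

For a finite $\Ff_p$-vector space $V$, let $S(V)$ be its symmetric algebra and put $\Delta_V=\prod_{0\neq v\in V}v$. A polynomial $\theta\in\Ff_p[t_1,\dots,t_n]$ is \emph{shift invariant} if $\theta(t_1+t,\dots,t_n+t)=\theta(t_1,\dots,t_n)$.

Suppose that $|V|=n$ and $Q\subset S_n$. Let $\KK(Q)$ be the set of bijections $\kappa:\{1,\dots,n\}\to V$ such that $\kappa Q\kappa^{-1}$ contains all translations of $V$. The group $Q$ acts on $\KK(Q)$ on the right. Put $\theta(\kappa)=\theta(\kappa(1),\dots,\kappa(n))\in S(V)$. This section is devoted to the following result.

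\begin{prop}\label{prop:algebra}
For every $h\geq1$ there is an integer $m=m(h)$ with the following property. Let $\dim V=m$, let $n=p^m$, and let $Q\subset S_n$ be a $p$-subgroup. Suppose that a homogeneous, $Q$-invariant, shift invariant polynomial $\theta$ satisfies
\begin{equation}\label{eq:algebra}
\sum_{\kappa\in\KK(Q)/Q}\theta(\kappa)=\Delta_V^n.
\end{equation}
Then $Q$ involves $UT_h$.
\end{prop}

We need two lemmas.

\begin{lem}\label{lem:frobenius}
Let $\theta$ be homogeneous, $Q$-invariant and shift invariant. For $\kappa\in\KK(Q)$, the element $\theta(\kappa)$ is a $p^{m-1}$th power in $S(V)$.
\end{lem}
\begin{proof}
Index the variables by $V$ using $\kappa$. Choose a basis $\eta_1,\dots,\eta_m$ of $V$, regard each $v$ as a linear form $v(\eta)$, and put $\Theta(\eta)=\theta(\kappa)$. Expand
\[\theta\big((t_v+v(\eta))_v\big)=\sum_b\theta_b(t)\eta^b.\]
The two invariance properties of $\theta$ show that each $\theta_b$ is invariant under translations of the index set $V$. Also, $\theta_b\big((v(\eta))_v\big)$ is the Hasse derivative $\partial^{[b]}\Theta$.

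Suppose that $\Theta$ is a $p^j$th power but not a $p^{j+1}$th power. After renumbering, it contains a monomial $\eta^a$ with $p^{j+1}\nmid a_1$. Put $b=a-(p^j,0,\dots,0)$. Then $\theta_b$ is homogeneous of degree $p^j$, and
\[\partial^{[b]}\Theta=\sum_i c_i\eta_i^{p^j}\quad\text{with }c_1\neq0.\]
So $\theta_b$ is nonzero at the point $(v(1,0,\dots,0))_v$. This point is fixed by a hyperplane $V'\subset V$, which permutes the variables freely. An orbit sum of monomials under $V'$ vanishes at a fixed point unless the orbit is trivial. A monomial fixed by $V'$ has degree divisible by $p^{m-1}$. Hence $j\geq m-1$.
\end{proof}

\begin{lem}\label{lem:transfer}
For every $h\geq1$ there is an $m=m(h)$ such that the following holds. Suppose that $\dim V=m$ and
\[\Delta_V^p=\sum_i\Tr_{U_i}^{GL(V)}(f_i),\qquad U_i\subset GL(V),\quad f_i\in S(V)^{U_i}.\]
Then, for some $i$ and some $h$-dimensional subspace $V_0\subset V$, the image in $GL(V_0)$ of the stabilizer of $V_0$ in $U_i$ contains a Sylow $p$-subgroup of $GL(V_0)$.
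\end{lem}
\begin{proof}
We may take $m(1)=1$. For $h>1$, let $V=V_1\oplus V_2$, where
\[\dim V_1=m(h-1),\qquad o=p(|V_1|-1),\qquad \dim V_2=o+1.\]
The automorphisms acting trivially on $V/V_1$ form a group $R=B\rtimes GL(V_1)$, with $B=\Hom(V_2,V_1)$. The double coset formula gives $\Delta_V^p=\sum_j\Tr_{R_j}^R(f_j')$, where each $R_j$ is the intersection of $R$ with a conjugate of some $U_i$. Put $B_j=R_j\cap B$, and let $U_j'$ be the image of $R_j$ in $GL(V_1)$. Then
\begin{equation}\label{eq:twostep}
\Delta_V^p=\sum_j\Tr_{U_j'}^{GL(V_1)}(g_j),\qquad g_j=\sum_{\varphi\in B/B_j}\varphi f_j'\in S(V)^{B\rtimes U_j'}.
\end{equation}

Grade $S(V)=S(V_1)\otimes S(V_2)$ by the degree in $V_1$. The degree $e$ component of $\varphi f_j'$ is a polynomial of degree at most $e$ in the entries of $\varphi$. A polynomial of degree less than $(p-1)\delta$ sums to zero over $\Ff_p^\delta$. So the degree $o$ component of $g_j$ vanishes if $\dim B/B_j>o$.

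The degree $o$ component of $\Delta_V^p$ is $\Delta_{V_1}^p\Delta_{V_2}^{p|V_1|}$. In this component of \eqref{eq:twostep}, take the coefficient of a monomial occurring in $\Delta_{V_2}^{p|V_1|}$. This expresses $\Delta_{V_1}^p$ as a sum of transfers from groups $U_j'$ with $\dim B/B_j\leq o$. By induction, one of these groups satisfies the conclusion for a subspace $V_0'\subset V_1$ of dimension $h-1$.

For this $j$, there is a nonzero $z\in V_2$ such that evaluation at $z$ maps $B_j$ onto $V_1$. Otherwise, for each member $z$ of a basis of $V_2$, the annihilator of $B_j$ would contain a nonzero tensor $z\otimes\lambda_z$ with $\lambda_z\in V_1^*$. These tensors are independent, which would give $\dim B/B_j\geq o+1$.

Consequently, for any $u\in U_j'$ and $y\in V_1$, some element of $R_j$ acts as $u$ on $V_1$ and sends $z$ to $z+y$. The subspace $V_0=V_0'\oplus\Ff_pz$ therefore satisfies the conclusion for $R_j$. A translate of $V_0$ does so for $U_i$.
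\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Take $m(h)$ from Lemma \ref{lem:transfer}. The group $GL(V)$ acts on $\KK(Q)/Q$, and $\theta(g\kappa)=g\,\theta(\kappa)$. The stabilizer of the class of $\kappa$ is $U_\kappa=GL(V)\cap\kappa Q\kappa^{-1}$. So \eqref{eq:algebra} expresses $\Delta_V^n$ as a sum of transfers $\Tr_{U_\kappa}^{GL(V)}\theta(\kappa)$. The Frobenius map is additive, injective and equivariant, so Lemma \ref{lem:frobenius} allows us to extract $p^{m-1}$th roots. Lemma \ref{lem:transfer} now shows that some $U_\kappa$ involves $UT_h$, and $U_\kappa$ is isomorphic to a subgroup of $Q$.
\end{proof}

\section{Extraspecial groups and $K(\Zz,3)$}\label{sec:K}

Let $\w E$ be the extraspecial group of order $p^{2r+1}$ and exponent $p$, with center $\mu_p\subset S^1$. Let $E=\w E/\mu_p$, with symplectic form $\omega$. The extension $\w E$ determines a map $BE\to K=K(\Zz,3)$. We show that this map is flat in a range which grows with $r$. All fiber products are homotopy fiber products.

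\begin{prop}\label{prop:flat}
Fix $d_0$, and let $r$ be sufficiently large. There are homogeneous classes $s_0=1,s_1,s_2,\dots$ in $H^*(BE)$, with $|s_i|>0$ for $i>0$, having the following property. For every space $B$ of finite type over $K$, each class of degree at most $d_0$ in $H^*(BE\times_KB)$ is uniquely of the form $\sum_i s_i\theta_i$ with $\theta_i\in H^*(B)$.
\end{prop}
\begin{proof}
Recall that $H^*(K)=\Lambda[x_0,x_1,\dots]\otimes\Ff_p[y_1,y_2,\dots]$, where $x_0$ is the fundamental class, $x_j=P^{p^{j-1}}x_{j-1}$ and $y_j=\beta x_j$. Write $H^*(BE)=S\otimes\Lambda$, with $S=\Ff_p[\xi_i,\eta_i]$, $\Lambda=\Lambda[a_i,b_i]$, $\xi_i=\beta a_i$ and $\eta_i=\beta b_i$. Up to a common nonzero scalar,
\[x_j\mapsto\sum_{i=1}^r(\xi_i^{p^j}b_i-\eta_i^{p^j}a_i),\qquad y_j\mapsto\sum_{i=1}^r(\xi_i^{p^j}\eta_i-\eta_i^{p^j}\xi_i).\]
Choose $J$ with $2p^{J+1}>d_0+2$, and let $r\geq J+d_0+2$. The subalgebra $\mathcal A$ generated by the $x_j,y_j$ with $j\leq J$ agrees with $H^*(K)$ through degree $d_0+2$.

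Consider the $(J+1)\times2r$ matrix with rows $(\xi_i^{p^j},\eta_i^{p^j})_i$, $0\leq j\leq J$. By the Moore determinant formula, it has full rank outside a finite union $\Sigma$ of $J$-dimensional linear subspaces. Up to signs and the order of the columns, its last $J$ rows form the Jacobian matrix of $y_1,\dots,y_J$. So the zero locus of these polynomials has dimension $2r-J$. Hence they form a regular sequence, and $R=S/(y_1,\dots,y_J)$ is Cohen--Macaulay.

It follows that $\Tor^{\mathcal A}(\Ff_p,H^*(BE))=\Tor^{\Lambda[x_0,\dots,x_J]}(\Ff_p,R\otimes\Lambda)$. This is the homology of the sum over $q\geq 0$ of the complexes of free $R$-modules
\[0\to R\otimes\mathrm{D}^q\to R\otimes\mathrm{D}^{q-1}\otimes\Lambda^1\to\dots\to R\otimes\Lambda^q\to0,\]
where $\mathrm D^*$ is the divided power algebra on $x_0,\dots,x_J$. Outside $\Sigma$, the $x_j$ are locally part of a basis of $R\otimes\Lambda^1$, so these complexes are acyclic there. The locus $\Sigma$ has codimension at least $2r-2J$ in $\operatorname{Spec}R$.

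The acyclicity lemma \cite{PS73} says that a complex of finite free modules of length $q$ is acyclic if it is so at all primes of depth less than $q$. Thus the complexes with $q\leq2r-2J$ are acyclic. The remaining ones lie in internal degrees greater than $d_0+2$.

Hence $H^*(BE)$ is free over $H^*(K)$ through degree $d_0+2$. Let the $s_i$ be minimal generators. For $s\geq1$, the $s$th term of a minimal free resolution lies in degrees greater than $d_0+1+s$. The Eilenberg--Moore spectral sequence converges because $K$ is simply connected, and it gives the assertion.
\end{proof}

The regularity of the sequence $y_1,\dots,y_J$ is known from \cite{TY83}. The argument for the $x_j$ is in the spirit of Saito's de Rham lemma \cite{Sai76}.

\section{An obstruction for monomial subgroups of $PU(p^m)$}\label{sec:obstruction}

Fix $h$, and put $m=m(h)$, $n=p^m$ and $D=n(n-1)$. Choose $r\geq m$ so large that $N=p^r>D$ and Proposition \ref{prop:flat} holds with $d_0=2D$. Let $F$ be the irreducible $N$-dimensional unitary representation of $\w E$ on which $\mu_p$ acts by scalar multiplication. Let $\St$ be the contractible space of isometric embeddings $\Cc^n\to F^\infty$.

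For a closed subgroup $H\subset U(n)$ containing the scalars, put
\[\GG_H=(\w E\times H)/\mu_p,\qquad Y_H=\St/H,\qquad X_H=C^*(Y_H)\in D(E),\]
where $\mu_p$ is embedded diagonally. Then $Y_H\simeq BH$, and
\begin{equation}\label{eq:fiberproduct}
(Y_H)_{hE}\simeq B\GG_H\simeq BE\times_KB\bar H.
\end{equation}
Indeed, $\GG_H$ is the central extension of $E\times\bar H$ by $S^1$ classified by the difference of the two maps to $K$. Write $X=X_{U(n)}$ and $X_Q=X_{H_Q}$. Let $\QQ$ be the set of $p$-subgroups of $S_n$ that do not involve $UT_h$. Our aim is the following obstruction theorem.

\begin{prop}\label{prop:obstruction}
The restriction map $H^*(X_{hE})\to\bigoplus_{Q\in\QQ}H^*((X_Q)_{hE})$ is not injective.
\end{prop}

\subsection{Frames}
Fix a $p$-subgroup $Q\subset S_n$. Choose a nondegenerate subspace $E_0\subset E$ of dimension $2m$, with preimage $\w E_0$. Choose an irreducible $\w E_0$-submodule $F_0\subset F$; it has dimension $n$. Let $S=S(E_0^*)$ be the quotient of $H^*(BE_0)$ by its nilradical. Put $\lambda_v=\omega(v,-)\in S$ for $v\in E_0$.

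A \emph{frame} is a tuple $x=(L_1,\dots,L_n)$ of lines in $F_0$ which every element of $E_0$ permutes by a permutation in $Q$. By irreducibility, the lines of a frame are independent and are permuted transitively. Their common stabilizer is a Lagrangian subspace $\ell_x\subset E_0$, and they are its eigenlines. So they are orthogonal, and there are only finitely many frames. Let $\FF$ be the set of $Q$-orbits of frames.

Choosing unit vectors in the $L_i$ gives a homomorphism $\phi_x:E_0\to\bar H_Q$, well defined up to conjugacy. For $\theta\in H^*(B\bar H_Q)$, let $\theta_x\in S$ be the image of $\phi_x^*\theta$. The graph of $\phi_x$ lifts canonically to $\GG_{H_Q}$, as the stabilizer of the chosen embedding $\Cc^n\to F_0$. So a class $\wh\theta\in H^*(B\GG_{H_Q})$ likewise has a restriction $\wh\theta_x\in S$.

The isotropy group of $x$ in $E_0\times Q$ is isomorphic to $E_0$. Its representation on the tangent space of $\Pp(F_0)^n$ is induced from the sum of the nontrivial characters of $\ell_x$. The Euler class of this representation is
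\[e_x=\prod_{v\in E_0\setminus\ell_x}\lambda_v,\]
of polynomial degree $D$. For $q\in Q$, let $C(q)$ be the centralizer in $H_Q$ of the permutation matrix $q$.

\subsection{A localization formula}
Let $c\in H^{2n}(Y_H)$ be the top Chern class of the dual tautological bundle, and put $d=2n(N-n)$.

\begin{lem}\label{lem:localization}
Suppose that a morphism $\mu:X_Q\to\Ff_p[-d]$ in $D(E)$ satisfies $\mu(c^{N-n})=1$ on cohomology. Then there is a class $\wh\theta\in H^{2D}(B\GG_{H_Q})$ such that
\begin{enumerate}[(a)]
\item $\sum_{x\in\FF}\wh\theta_x/e_x=1$ in the fraction field of $S$;
\item $\wh\theta$ restricts to zero on $\GG_{C(q)}$ for every $q\in Q$ of order $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Pp=\Pp(F)$, $\Pp_0=\Pp(F_0)$ and $\Pp_\infty=\Pp(F^\infty)$. The natural map $\St/T^n\to\Pp_\infty^n$ is $E\times Q$-equivariant and is a homotopy equivalence. So $X_Q\cong C^*(\Pp_\infty^n)^{hQ}$ and $H^*(B\GG_{H_Q})=H^*_{E\times Q}(\Pp_\infty^n)$.

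For an $E\times Q$-space $M$, put
\[\HH^*_E(M)=H^*(E;C^*(M)_{hQ}).\]
For a complex $C$, the composite $C_{hQ}\to C_Q\to C^Q\to C^{hQ}$, whose middle arrow is $\sum_{q\in Q}q$, defines the norm map
\[\nu:\HH_E^*(M)\to H^*_{E\times Q}(M).\]
Pullbacks, and Gysin maps between closed complex manifolds, are morphisms in $D(E\times Q)$. So they act on both theories and commute with $\nu$. Let $\varepsilon:\HH^*_E(pt)\to H^*(BE)$ be induced by $(\Ff_p)_{hQ}\to\Ff_p$. We use the same notation for $E_0$.

\emph{Construction of $\wh\theta$.} On $\Pp_\infty^n\times\Pp^n$, with tautological lines $L_i$ and $L_i'$, consider the $E\times Q$-bundle $\bigoplus_i\Hom(L_i,F/L_i')$. Multiplication by its Euler class, followed by integration over $\Pp^n$, is a degree zero morphism
\[\psi:C^*(\Pp^n)\to C^*(\Pp^n_\infty)\quad\text{in }D(E\times Q).\]
The dual of $C^*(\Pp^n)^{hQ}$ is $C^*(\Pp^n)_{hQ}[2n(N-1)]$, by Poincar\'e duality. So $\mu\circ\psi^{hQ}$ corresponds to a class $z\in\HH_E^{2D}(\Pp^n)$. Put $\wh\theta=\nu(z)$. Since $N>D$, restriction identifies $H^{2D}_{E\times Q}(\Pp^n_\infty)$ with $H^{2D}_{E\times Q}(\Pp^n)$.

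\emph{Proof of (b).} Let $Q'$ be the centralizer of $q$ in $Q$. The restriction of $\wh\theta$ to $\GG_{C(q)}$ is its image in $H^{2D}_{E\times Q'}((\Pp^n)^q)$, again because $N>D$. The norm for $Q$ followed by restriction to $Q'$ factors through the norm for $Q'$. The latter is zero on $C^*((\Pp^n)^q)$, since $q$ acts trivially on this complex.

\emph{Proof of (a).} Let $\iota:\Pp_0^n\to\Pp^n$ be the inclusion, and let $z_0\in\HH_{E_0}^{2D}(\Pp_0^n)$ be the restriction of $z$. We first claim that
\begin{equation}\label{eq:degree}
\varepsilon\Big(\int_{\Pp_0^n}z_0\Big)=1\in H^0(BE_0).
\end{equation}
To check this we may forget the action of $E_0$. By duality, the left side is then $\mu(\psi(\iota_!1))$. On $\Pp^n_\infty\times\Pp_0^n$, our bundle is the sum of $\bigoplus_i\Hom(L_i,F/F_0)$ and $\bigoplus_i\Hom(L_i,F_0/L_i')$. The first has Euler class $c^{N-n}$. The Euler class of the second integrates over $\Pp_0^n$ to a class of degree zero, and this class is $1$, as one sees on a fiber. Hence $\psi(\iota_!1)=c^{N-n}$, which proves \eqref{eq:degree}.

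The frames are exactly the points of $\Pp_0^n$ whose isotropy groups surject onto $E_0$. Their complement has the equivariant homotopy type of a finite complex with no such isotropy groups. For each orbit $O$ in this complex, $C^*(O)_{hQ}$ is induced from a proper subgroup of $E_0$. So $\HH^*_{E_0}(O)$ is killed by the product $e$ of all nonzero elements of $\beta H^1(BE_0)$. Thus a power of $e$ kills $\HH_{E_0}^*$ of the complement.

The group $Q$ acts freely on frames, so $\HH^*_{E_0}(Qx)=H^*(BE_0)$ for each frame $x$. By the Gysin sequence, there are an integer $k$ and classes $c_x\in H^*(BE_0)$ such that
\[e^kz_0=\sum_{x\in\FF}(i_x)_!c_x,\]
where $i_x$ is the inclusion of $Qx$. Integration and \eqref{eq:degree} give $e^k=\sum_xc_x$. Applying $\nu$ and restricting to $x$ gives $e^k\wh\theta_x=c_xe_x$ in $S$. These two identities prove (a).
\end{proof}

\subsection{Reduction to one Lagrangian}
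For $\theta\in H^*(B\bar H_Q)$, put
\[I(\theta)=\sum_{x\in\FF}\theta_x/e_x.\]
Fix a Lagrangian $\ell\subset E_0$, and let $\pp\subset S$ be the ideal generated by the $\lambda_v$ with $v\in\ell$.

\begin{lem}\label{lem:poles}
We have $I(\theta)\in S$. If $\theta$ restricts to zero on $\overline{C(q)}$ for every $q\in Q$ of order $p$, then
\[I(\theta)\equiv\sum_{x\in\FF,\ \ell_x=\ell}\theta_x/e_x\pmod{\pp S_\pp}.\]
\end{lem}
\begin{proof}
Every element of $Sp(E_0)$ is induced by a unitary operator on $F_0$ normalizing $\w E_0$. This operator is unique up to $\w E_0$ and scalars. So $Sp(E_0)$ acts on $\FF$. The functions $f_x=\theta_x/e_x$ satisfy $f_{gx}=gf_x$, and $\ell_{gx}=g\ell_x$.

Let $0\neq v\in E_0$, and let $\tau_v$ be the transvection $w\mapsto w+\lambda_v(w)v$. The function $f_x$ has a pole along $\lambda_v=0$ only if $v\notin\ell_x$, and the order of the pole is at most $p-1$. For such $x$, the orbit under $\tau_v$ has $p$ elements, because $\tau_v$ moves $\ell_x$. If $f$ is regular at the prime $(\lambda_v)$, Taylor expansion shows that $\sum_{k\in\Ff_p}\tau_v^kf$ is divisible by $\lambda_v^{p-1}$. As $\tau_v$ fixes $\lambda_v$, the orbit sum
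\begin{equation}\label{eq:orbitsum}
\sum_{k\in\Ff_p}\tau_v^kf_x
\end{equation}
is regular at $(\lambda_v)$. Hence $I(\theta)$ has no poles, and lies in $S$. The same argument shows that \eqref{eq:orbitsum} is divisible by $\lambda_v$ whenever $\theta_x$ is.

Now impose the vanishing hypothesis, and let $v\notin\ell_x$. A lift $\tilde v\in\w E_0$ has order $p$ and permutes the lines of $x$ freely. With a suitable choice of unit vectors, it acts by a permutation matrix $q\in Q$. The preimage of $v^\perp$ commutes with $\tilde v$, so $\phi_x(v^\perp)\subset\overline{C(q)}$. Thus $\lambda_v$ divides $\theta_x$.

For a proper subspace $\ell'\subset\ell$, let $I_{\ell'}$ be the sum of the $f_x$ with $\ell_x\cap\ell=\ell'$. Its only possible poles in $\operatorname{Spec}S_\pp$ are along $\lambda_v=0$ with $v\in\ell\setminus\ell'$. For each such $v$, the transvection $\tau_v$ fixes $\ell$ pointwise, so $I_{\ell'}$ is a sum of orbit sums \eqref{eq:orbitsum}. Therefore $I_{\ell'}$ lies in $S_\pp$ and is divisible by these $\lambda_v$. Hence $I_{\ell'}\in\pp S_\pp$, as required.
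\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Suppose that the map is injective. The linear dual of $H^d(C_{hE})$ is $\Hom_{D(E)}(C,\Ff_p[-d])$. So every morphism $X\to\Ff_p[-d]$ factors through $\bigoplus_{Q\in\QQ}X_Q$. Apply this to integration over $\Gr_n(F)\subset Y_{U(n)}$, which sends $c^{N-n}$ to $1$. After rescaling, some $Q\in\QQ$ satisfies the hypothesis of Lemma \ref{lem:localization}.

By \eqref{eq:fiberproduct} and Proposition \ref{prop:flat}, write the resulting class as $\wh\theta=\sum_is_i\theta_i$, with $\theta_i\in H^*(B\bar H_Q)$. Part (b) of Lemma \ref{lem:localization}, together with uniqueness for $B=B\overline{C(q)}$, shows that each $\theta_i$ vanishes on every $\overline{C(q)}$. Part (a) reads
\[1=\sum_i(s_i|_{E_0})\,I(\theta_i).\]
For $i>0$, the element $I(\theta_i)\in S$ has negative degree, so it is zero. Thus $I(\theta_0)=1$.

Put $V=E_0/\ell$ and identify it with $\ell^*$ by $v\mapsto\lambda_v|_\ell$. Then $S/\pp=S(V)$. Choose one eigenline of $\ell$ as origin. The eigenlines are then indexed by their relative weights in $V$, and $E_0$ permutes them by translations. So the frames with $\ell_x=\ell$ are precisely the elements $\kappa\in\KK(Q)$.

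Let $\theta$ be the restriction of $\theta_0$ to the maximal torus of $PU(n)$. It is a homogeneous, $Q$-invariant, shift invariant polynomial. Modulo $\pp$ we have $(\theta_0)_x=\theta(\kappa)$ and $e_x=\Delta_V^n$. Lemma \ref{lem:poles} therefore gives \eqref{eq:algebra}. By Proposition \ref{prop:algebra}, $Q$ involves $UT_h$, contrary to $Q\in\QQ$.
\end{proof}

\section{Tori and truncated resolutions}\label{sec:tori}

Proposition \ref{prop:obstruction} concerns derived coinvariants, whereas the cohomology of a group is computed by derived invariants. The tori of this section allow us to pass from one to the other.

Let $\Pi=\langle\sigma\rangle\times\langle\sigma'\rangle\cong(\Zz/p)^2$. For a finite $\Pi$-set $I$, let $T_I$ be the kernel of the product map $(S^1)^I\to S^1$. Put
\[I_1=\Pi/\langle\sigma'\rangle,\qquad I_2=\Pi/\langle\sigma\rangle,\qquad \Tt=T_{I_1}\times T_{I_2}\times T_{I_1\sqcup I_2}.\]
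Let $W$ be the periodic free resolution of $\Ff_p$ over $\Ff_p\langle\sigma\rangle$, and let $W^{<j}$ be its subcomplex in homological degrees less than $j$.

\begin{prop}\label{prop:tori}
For $j\geq2$, a shift of $W^{<j}$ is a direct summand of $C^*(B\Tt^j)^{h\langle\sigma'\rangle}$ in $D(\langle\sigma\rangle)$.
\end{prop}

Put $M_I=H^2(BT_I)$. This is the quotient of $\Ff_p[I]$ by the sum of the basis vectors.

\begin{lem}\label{lem:graph}
For $I\neq\emptyset$, the complex $M_I[-2]$ is a direct summand of $C^*(BT_I)$ in $D(\Pi)$.
\end{lem}
\begin{proof}
Let $\Sigma I$ be the unreduced suspension of $I$, based at the end $s=0$. Let $\delta_i$ be the $i$th basis vector of $\mathbb R^I$, and put $\mathbf 1=\sum_i\delta_i$. The formula
\[(i,s)\mapsto\exp\big(2\pi\sqrt{-1}\,s(\delta_i-\mathbf 1/|I|)\big)\]
defines a based $\Pi$-map $\Sigma I\to T_I$ which is an isomorphism on $H_1$. It induces a map $S^1\wedge\Sigma I\to BT_I$. The composite
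\[M_I[-2]=\tau_{\leq2}\w C^*(BT_I)\to\w C^*(BT_I)\to\w C^*(S^1\wedge\Sigma I)\]
is an isomorphism in $D(\Pi)$.
\end{proof}

Write $\Omega^j\Ff_p$ for the $j$th syzygy of the trivial $\Pi$-module. The next lemma is an instance of Bouc's relation between relative syzygies \cite{Bou00}.

\begin{lem}\label{lem:syzygy}
The module $\Omega\Ff_p$ is a direct summand of $M_{I_1}\otimes M_{I_2}\otimes M_{I_1\sqcup I_2}$.
\end{lem}
\begin{proof}
Put $M=M_{I_1}\otimes M_{I_2}$. Since $\Ff_p[I_1]\otimes\Ff_p[I_2]=\Ff_p\Pi$, there is an exact sequence
\[0\to M_{I_1\sqcup I_2}\to\Ff_p\Pi\to M\to0.\]
Hence $M_{I_1\sqcup I_2}\otimes M$ is the sum of $\Omega(M\otimes M)$ and a free module. The module $M$ is self-dual, and its dimension $(p-1)^2$ is prime to $p$. So $\Ff_p$ is a summand of $M\otimes M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tori}]
By the two lemmas, a shift of $(\Omega\Ff_p)^{\otimes j}$, and hence of $\Omega^j\Ff_p$, is a summand of $C^*(B\Tt^j)$. Let $W'$ be the periodic resolution for $\langle\sigma'\rangle$, so that $R=W\otimes W'$ is the minimal resolution for $\Pi$. There is an exact triangle
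\[\Omega^j\Ff_p[j-1]\to R^{<j}\to\Ff_p.\]
Take derived invariants under $\sigma'$. Since $R^{<j}$ is a finite free complex, its derived invariants are its ordinary invariants. The augmentation vanishes on these, so the second arrow becomes zero. Thus $(R^{<j})^{\sigma'}$ is a summand of $(\Omega^j\Ff_p)^{h\langle\sigma'\rangle}[j-1]$. Finally, $(W')^{\sigma'}$ has zero differential, so $(R^{<j})^{\sigma'}=\bigoplus_{0\leq i<j}W^{<j-i}[i]$.
\end{proof}

\section{A connected group and one of its centralizers}\label{sec:group}

Keep the notation of Section \ref{sec:obstruction}. Choose coordinates $u_1,\dots,u_r,w_1,\dots,w_r$ on $E$ such that $\omega=\sum_iu_i\wedge w_i$. Let $E'$ be a second copy of $E$, and write $f'$ for the coordinate of $E'$ corresponding to a coordinate $f$ of $E$. Then $E\times E'$ is a product of $2r$ copies $\Pi_f$ of $\Pi$, with coordinates $(f,f')$. Let $\Tt_f$ be the torus $\Tt$ with the action of $\Pi_f$. Put $\Gamma=\Ff_p^2$.

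\begin{prop}\label{prop:group}
For every $j\geq 2$ there are a compact connected Lie group $G$, a surjection $\pi:G\to PU(n)$ and an elementary abelian $p$-subgroup $A\subset\ker\pi$ such that
\[C_G(A)\cong T\rtimes(\Gamma\times E'\times\GG_{U(n)}),\qquad T=T'\times\prod_f\Tt_f^j.\]
Here $T'$ is a torus, and the action on $T$ factors through $E\times E'$ and preserves the displayed factors. The map $\pi$ restricts to the natural projection to $PU(n)$.
\end{prop}
\begin{proof}
Let $\w\Gamma\subset SU(p)$ be the extraspecial group of order $p^3$ and exponent $p$, and identify $\Gamma$ with $\w\Gamma/\mu_p$. Choose a symplectic basis $\gamma_1,\gamma_2$ of $\Gamma$. Let $\LL$ be the following set of linear maps $E\times E'\to\Gamma$:
\[0,\qquad g_{u_i}=u_i\gamma_1,\qquad g_{w_i}=w_i\gamma_2,\qquad g_{f'}=f'\gamma_1,\qquad g_i=g_{u_i}+g_{w_i}.\]
Embed $\VV=\Gamma\times E\times E'$ in $\Gamma^\LL$ by $(a,e)\mapsto(a+g(e))_{g\in\LL}$, where $e\in E\times E'$. Let $\w\VV\subset\w\Gamma^\LL$ be its preimage. This is a group of exponent $p$, and a central extension of $\VV$ by $Z=\mu_p^\LL$. It contains the diagonal copy of $\w\Gamma$.

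Let $\chi_g$ be the coordinate characters of $Z$, and put
\[\chi=\prod_{i=1}^r\chi_{g_i}\chi_{g_{u_i}}^{-1}\chi_{g_{w_i}}^{-1}\chi_0.\]
Expanding bilinearly, we find that the commutator form of $\w\VV/\ker\chi$ is $\sum_iu_i\wedge w_i$. This group has exponent $p$, so as a central extension of $\VV$,
\begin{equation}\label{eq:quotient}
\w\VV/\ker\chi\cong\Gamma\times E'\times\w E.
\end{equation}

Suppose that $g,g'\in\LL$ and $g-g'=f\gamma$, where $f$ is a coordinate of $E\times E'$ and $0\neq\gamma\in\Gamma$. The commutator form attached to $\chi_g\chi_{g'}^{-1}$ has rank two. So there is an irreducible $p$-dimensional representation $\rho_{g,g'}$ of $\w\VV$ with this character on $Z$. Its image is extraspecial of exponent $p$, and hence lies in $SU(p)$.

The diagonal $\w\Gamma$ acts in $\rho_{g,g'}$ through $\Gamma$, with $p$ distinct weights. Under the identification $\Gamma^*\cong\Gamma$ given by the symplectic form, these weights form a coset of $\Ff_p\gamma$. The group $\VV$ permutes the weight lines cyclically through the coordinate $f$. We use a basis of weight vectors.

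Consider the following finite list of connected groups $G_t$, each with a homomorphism $\rho_t:\w\VV\to G_t$.
\begin{itemize}
\item For each coordinate $f$ of $E$, take $j$ copies of each of
\[(SU(p),\rho_{g_f,0}),\quad(SU(p),\rho_{g_{f'},0}),\quad(S(U(p)\times U(p)),\rho_{g_f,0}\oplus\rho_{g_{f'},0}).\]
\item For each $i$, take $(SU(p),\rho_{g_i,g_{u_i}})$ and $(SU(p),\rho_{g_i,g_{w_i}})$.
\end{itemize}
Let $T$ be the product of the diagonal tori of the $G_t$. The first item contributes $\prod_f\Tt_f^j$, and the second defines $T'$. Put
\[G=\Big(SU(p)^\LL\times\prod_tG_t\times U(n)\Big)\Big/Z,\]
where $Z$ is embedded centrally by $z\mapsto(z,(\rho_t(z))_t,\chi(z))$. Let $\pi$ be the projection to $PU(n)$. Map the diagonal $\w\Gamma$ to $G$ by $a\mapsto(a,(\rho_t(a))_t,1)$. Its center maps trivially, so its image $A$ is isomorphic to $\Gamma$.

Suppose that $((k_g),(k_t),k)$ represents an element of $C_G(A)$. Since $\Gamma$ is its own centralizer in $PU(p)$, each $k_g$ lies in $\w\Gamma$. Let $\bar k_g\in\Gamma$ be its image. On a block $\rho_{g,g'}$ of $\rho_t$, conjugation by $k_t$ translates the weights of $\Gamma$ by $\pm(\bar k_g-\bar k_{g'})$. Therefore $\bar k_g-\bar k_{g'}$ lies in the image of $g-g'$.

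The factors in the first item now give an $e\in E\times E'$ with $\bar k_g=\bar k_0+g(e)$ for all $g$ of the form $g_f$ or $g_{f'}$. Those in the second item give the same equality for $g=g_i$. Thus $v=(k_g)$ lies in $\w\VV$. It follows that $\rho_t(v)^{-1}k_t$ commutes with $\rho_t(\w\Gamma)$, and so is diagonal.

Conversely, every element of this form centralizes $A$, because $\chi$ vanishes on $[\w\VV,\w\Gamma]$ by \eqref{eq:quotient}. Hence $C_G(A)=T\rtimes\big((\w\VV\times U(n))/Z\big)$, and \eqref{eq:quotient} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Choose $h$ such that $P$ embeds in $UT_h$. The regular representation shows that $h=|P|$ will do. Let $n$, $r$ and $\QQ$ be as in Section \ref{sec:obstruction}.

Let $W_j$ be the external tensor product of $2r$ copies of $W^{<j}$. It is a finite complex of free $\Ff_pE$-modules, and the union of the $W_j$ is a free resolution of $\Ff_p$. So, naturally in a bounded below complex $C$,
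\[H^*(C_{hE})=\varinjlim_jH^*\big((C\otimes W_j)_E\big)=\varinjlim_jH^*(E;C\otimes W_j).\]
By Proposition \ref{prop:obstruction} and the finiteness of $\QQ$, we can fix $j\geq2$ such that
\begin{equation}\label{eq:noninjective}
H^*(E;X\otimes W_j)\to\bigoplus_{Q\in\QQ}H^*(E;X_Q\otimes W_j)
\end{equation}
is not injective. Let $G$, $\pi$ and $A$ be given by Proposition \ref{prop:group} for this $j$. Put $G_Q=\pi^{-1}(\bar H_Q)$.

\begin{prop}\label{prop:G}
The restriction map $H^*(BG)\to\bigoplus_{Q\in\QQ}H^*(BG_Q)$ is not injective.
\end{prop}
\begin{proof}
Put $C=C_G(A)$ and $C_Q=C\cap G_Q$. For $H=U(n)$ or $H=H_Q$, the preimage of $\bar H$ in $C$ is $T\rtimes(\Gamma\times E'\times\GG_H)$. Its classifying space is $(BT\times Y_H)_{h\VV}$, with cohomology
\[H^*(\VV;C^*(BT)\otimes X_H).\]
The group $\Gamma\times E'$ acts trivially on $X_H$, and $\Ff_p$ is a summand of $C^*(BT')$. By Proposition \ref{prop:tori} and the K\"unneth formula, a shift of $W_j$ is a summand of $C^*(BT)^{h(\Gamma\times E')}$ in $D(E)$. Therefore, up to a shift, \eqref{eq:noninjective} is a direct summand of the restriction map
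\begin{equation}\label{eq:centralizer}
H^*(BC)\to\bigoplus_{Q\in\QQ}H^*(BC_Q).
\end{equation}
So \eqref{eq:centralizer} is not injective.

Lannes' functor $T_A$ is exact. For a compact Lie group $L$ there is a natural isomorphism
\[T_AH^*(BL)\cong\prod_\rho H^*(BC_L(\rho)),\]
where $\rho$ runs over the conjugacy classes of homomorphisms $A\to L$ \cite{Lan92,HLS95}. If the map in the proposition were injective, then so would be
\[H^*(BC)\to\bigoplus_{Q\in\QQ}\prod_\rho H^*(BC_{G_Q}(\rho)),\]
where $\rho:A\to G_Q$ runs over the classes which are conjugate in $G$ to the inclusion.

Suppose that $\rho$ is conjugation by $g$. The corresponding map is restriction to $C\cap g^{-1}G_Qg$. Since $\pi(C)=PU(n)$, this subgroup is conjugate in $C$ to $C_Q$. So \eqref{eq:centralizer} would be injective, a contradiction.
\end{proof}

We recall why the finite $p$-subgroups of a compact Lie group $L$ detect $H^*(BL)$. By transfer, $H^*(BL)$ injects into the cohomology of a maximal $p$-toral subgroup. The latter cohomology is the inverse limit over an increasing sequence of finite $p$-subgroups (see \cite{DW94}).

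\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\neq\alpha_0\in H^*(BG)$ be a homogeneous class in the kernel of the map in Proposition \ref{prop:G}. Let $P'\subset G$ be a finite $p$-subgroup which does not involve $P$. The preimage of $\pi(P')$ in $SU(n)$ is a finite $p$-group, so it is conjugate to a monomial group. Hence $P'$ is conjugate into $G_Q$, where $Q\subset S_n$ is a quotient of $P'$. Since $Q$ does not involve $P$, it does not involve $UT_h$. Thus $Q\in\QQ$, and $\alpha_0$ vanishes on $P'$.

Choose $y\in H^2(BPU(p))$ with $\beta y\neq0$. Let $\alpha$ be the integral Bockstein of $\alpha_0\times y$, a class on the connected group $G\times PU(p)$. It is killed by $p$, and its reduction
\[\beta\alpha_0\times y\pm\alpha_0\times\beta y\]
is nonzero by the K\"unneth formula.

Let $L\subset G\times PU(p)$ be a closed subgroup not involving $P$. The projection to $G$ of a finite $p$-subgroup of $L$ does not involve $P$ either. So $\alpha_0\times y$ vanishes on every finite $p$-subgroup of $L$, and hence on $L$. Its Bockstein $\alpha$ therefore vanishes on $L$. The group $G\times PU(p)$ and the class $\alpha$ have the required properties.
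\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have just recalled that the class of all finite $p$-groups detects. If a finite $p$-group $P$ is not in $\mathcal C$, then no member of $\mathcal C$ involves $P$. The reduction of the class in Theorem \ref{thm:main} then vanishes on every subgroup belonging to $\mathcal C$.
\end{proof}

\end{document}
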